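\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\bR{\mathbb{R}}
\def\cH{\mathcal{H}}
\def\cD{\mathcal{D}}
\def\cM{\mathcal{M}}
\def\cR{\mathcal{R}}
\def\oM{\overline{\mathcal{M}}}
\def\eps{\varepsilon}
\def\tr{\mathrm{tr}}
\def\Re{\mathrm{Re}\,}

\begin{document}

\centerline{\Large A short proof of the Hiai--Kosaki theorem}
\medskip
\centerline{\Large on connections of $\tau$-measurable operators}
\bigskip
\centerline{Claude. Autonomous unpublished manuscript}
\bigskip

\begin{abstract}
A Kubo--Ando connection can be extended to positive $\tau$-measurable operators in two ways:
by integrating parallel sums of positive forms, or by factoring out a common majorant and
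using the bounded theory. Hiai and Kosaki proved that the two extensions agree. We give a
direct proof, based on the fact that the inverse of a positive form can be computed on any
core. It treats all pairs and all connections at once, and it needs no theory of strong
resolvent limits. That both extensions are well defined is part of the conclusion, and the
transformer inequality and its equality case follow. The same tools shorten the
proofs of the theorems of Hiai and Kosaki on parallel sums of weights and on Lebesgue
decomposition in non-commutative $L^p$-spaces.

\medskip\noindent
{\it Key words and phrases:}
connection, core, Haagerup $L^p$-space, Lebesgue decomposition, Legendre transform,
parallel sum, positive form, spatial derivative, $\tau$-measurable operator
\end{abstract}

\tableofcontents

\section{Introduction}\label{S-1}

Kubo and Ando \cite{KA} showed that every connection $\sigma$ of bounded positive operators
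is an integral of parallel sums. Kosaki \cite{Ko1,Ko2} developed parallel sums of unbounded
positive forms and used the same integral to define their connections; see also \cite{Ar}
for parallel sums of linear relations. An older method, due to Pusz and Woronowicz \cite{PW},
represents two positive objects by bounded operators relative to a common majorant.
Recent accounts and applications of this method include \cite{AU,HU,HUW,O,TG}.

Both methods apply to positive $\tau$-measurable operators $a,b$. Write $q_a$ for the form
of $a$, and suppose that $a=h^{1/2}Ah^{1/2}$ and $b=h^{1/2}Bh^{1/2}$, where $A,B$ are bounded
and live on the support of $h$. Hiai and Kosaki \cite[Theorem 3.23]{HK} proved that
\begin{equation}\label{F-1.1}
q_a\,\sigma\,q_b=q_{h^{1/2}(A\sigma B)h^{1/2}}
\end{equation}
on the whole Hilbert space, infinite values included. Their article covers several topics.
We regard \eqref{F-1.1} as its main theorem, since it is the basis of their theory of
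connections both for $\tau$-measurable operators and for Haagerup's $L^p$-spaces.
Our purpose is to give a simpler proof of it.

The only earlier proof known to us is the original one. It shows that the right side is
independent of $h$ by means of Fujii's transformer equality, and it establishes a variational
formula for the parallel sum on the subspace $\cD(h^{1/2})$. Most of the remaining work
goes into leaving this subspace. Parallel sums are first treated for mutually dominated
$a,b$, by the maximality theorem of \cite{Ko1}. General pairs are then reached through
$(a+\eps h,b+\eps h)$ and the theorem of \cite{Ko1} on decreasing sequences of forms.
Connections are likewise treated first in a special case, and the general case uses two
further results on strong resolvent limits \cite[Lemma 3.9, Theorem 3.10]{HK}.

Our observation is that one never has to leave $\cD(h^{1/2})$. The parallel sum is defined
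through inverses, and the inverse of a form is a Legendre transform, which can be computed on
any core. So the variational formula on this subspace already gives \eqref{F-1.1} for parallel
sums. After integration the subspace is still a core, by $\tau$-measurability. This removes
both case distinctions, the approximation, and all the auxiliary theorems just mentioned.

The ingredients are known. The Legendre formula for the inverse is equivalent to
\cite[Lemma 2]{Ko1}. That the Legendre transform turns infimal convolutions into sums is
classical \cite[Theorem 16.4]{R}, and convex duality was applied to parallel sums and means
in \cite{HM,Fu}. The density argument for \eqref{F-3.3} below appears in
\cite[Lemma 3.21]{HK} (compare \cite{TG}). We also follow \cite{HK} in integrating on
$\cD(h^{1/2})$ and in using invariance under the commutant. No result of \cite{HK} is assumed.

In \S\ref{S-2} we fix notation and prove the formula for the inverse. The main theorem is
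Theorem \ref{T-3.4}, whose proof is complete at the end of \S\ref{S-3.2}. The rest of the
article consists of applications. The basic properties of connections and the case of
$L^p$-spaces are deduced in \S\ref{S-3.3}. In \S\ref{S-4} and \S\ref{S-5} we recover the
principal theorems of \cite{HK} on weights and on Lebesgue decomposition.

\section{Inverses and connections of positive forms}\label{S-2}

This section contains the definitions behind the left side of \eqref{F-1.1} and the one
lemma on forms that we need. We use the conventions $0\cdot\infty=0$, $1/0=\infty$ and
$1/\infty=0$.

\subsection{Inverses}\label{S-2.1}

A \emph{positive form} on a Hilbert space $\cH$ is a lower semi-continuous function
$q:\cH\to[0,\infty]$ that satisfies $q(\lambda\xi)=|\lambda|^2q(\xi)$ and the parallelogram
law. Its domain is $\cD(q):=\{\xi;\,q(\xi)<\infty\}$. A \emph{core} for $q$ is a subspace of
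$\cD(q)$ that is dense for the norm $(\|\xi\|^2+q(\xi))^{1/2}$.

By the representation theorem (see \cite[Chap.~10]{Sch}) we have $q=q_k$ for a unique positive
self-adjoint operator $k$ on $\overline{\cD(q)}$, where $q_k(\xi):=\|k^{1/2}\xi\|^2$ on
$\cD(k^{1/2})$ and $q_k:=\infty$ elsewhere. Thus $\cH$ can be identified with a space
$L^2(\Omega)$ so that $q(\xi)=\int m|\xi|^2$ for a measurable $m:\Omega\to[0,\infty]$.
The \emph{inverse} of $q$ is the positive form $q^{-1}(\eta):=\int m^{-1}|\eta|^2$.
Clearly $(q^{-1})^{-1}=q$.

\begin{lemma}\label{L-2.1}
If $\cD$ is a core for $q$, then
$$
q^{-1}(\eta)=\sup_{\xi\in\cD}\{2\Re(\xi,\eta)-q(\xi)\},\qquad\eta\in\cH.
$$
In particular, inversion reverses order, and two positive forms that agree on a common core
are equal.
\end{lemma}

\begin{proof}
By continuity we may take $\cD=\cD(q)$. For $\xi\in\cD(q)$ we have
$2\Re\xi\bar\eta-m|\xi|^2\le m^{-1}|\eta|^2$ almost everywhere. For
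$\xi=(m+\eps)^{-1}\eta\in\cD(q)$ the left side is at least $(m+\eps)^{-1}|\eta|^2$.
Integrate and let $\eps\searrow0$.
\end{proof}

\subsection{Connections}\label{S-2.2}

The parallel sum $A:B$ of $A,B\in B(\cH)_+$ is the strong limit of
$((A+\eps)^{-1}+(B+\eps)^{-1})^{-1}$ as $\eps\searrow0$. It satisfies the Anderson--Trapp
formula \cite[Theorem 9]{AT}
\begin{equation}\label{F-2.1}
((A:B)\zeta,\zeta)=\inf_{\zeta_1\in\cH}
\{(A\zeta_1,\zeta_1)+(B(\zeta-\zeta_1),\zeta-\zeta_1)\}.
\end{equation}
A \emph{connection} is a binary operation $\sigma$ on $B(\cH)_+$ that is monotone, is strongly
continuous along decreasing sequences, and satisfies $C(A\sigma B)C\le(CAC)\sigma(CBC)$ for
$C\ge0$. By \cite{KA} there are $\alpha,\beta\ge0$ and a finite positive measure $\mu$ such that
\begin{equation}\label{F-2.2}
A\sigma B=\alpha A+\beta B+\int_{(0,\infty)}\frac{1+t}{t}\,((tA):B)\,d\mu(t)
\end{equation}
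in the weak sense. Consequently, if $e$ is a projection in a von Neumann algebra $\cM$ and
$A,B\in(e\cM e)_+$, then $A\sigma B\in(e\cM e)_+$.

For positive forms one defines $q_1:q_2:=(q_1^{-1}+q_2^{-1})^{-1}$ and, pointwise on $\cH$,
\begin{equation}\label{F-2.3}
q_1\sigma q_2:=\alpha q_1+\beta q_2+\int_{(0,\infty)}\frac{1+t}{t}\,((tq_1):q_2)\,d\mu(t).
\end{equation}
The integrand is measurable because $(tq_1):q_2$ increases with $t$, and Fatou's lemma shows
that $q_1\sigma q_2$ is a positive form. If $\cD_j$ is a core for $q_j$, then adding two
instances of Lemma \ref{L-2.1} gives
\begin{equation}\label{F-2.4}
(q_1:q_2)^{-1}(\eta)=\sup_{\xi_1\in\cD_1,\ \xi_2\in\cD_2}
\{2\Re(\xi_1+\xi_2,\eta)-q_1(\xi_1)-q_2(\xi_2)\}.
\end{equation}

\section{Connections of $\tau$-measurable operators}\label{S-3}

Let $\cM$ be a von Neumann algebra on $\cH$ with a faithful semi-finite normal trace $\tau$.
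We recall two standard lemmas, with proofs, in \S\ref{S-3.1}. We then prove the main theorem in
\S\ref{S-3.2} and draw consequences in \S\ref{S-3.3}.

\subsection{$\tau$-measurability and cores}\label{S-3.1}

A closed densely defined operator $x$ affiliated with $\cM$ is \emph{$\tau$-measurable} if
$\cD(x)$ contains the ranges of projections $p\in\cM$ with $\tau(1-p)$ arbitrarily small.
These operators form a $*$-algebra $\oM$, in which sums and products are the closures of
the usual ones \cite{Ne,Te1}. It is ordered by the cone $\oM_+$ of its positive self-adjoint
elements. We write $s(h)$ for the support projection of $h$.

Let $x\in\oM$ and $C\in\cM_+$. Then $x^*Cx=|C^{1/2}x|^2$, and $\cD(x)$ is a core for $C^{1/2}x$
by the definition of the product. Hence
\begin{equation}\label{F-3.1}
\cD(x)\ \mbox{is a core for}\ q_{x^*Cx},\quad\mbox{and}\quad
q_{x^*Cx}(\xi)=(Cx\xi,x\xi)\ \ \mbox{for}\ \xi\in\cD(x).
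\end{equation}

\begin{lemma}\label{L-3.1}
Let $x\in\oM$, and let $y$ be a closed operator affiliated with $\cM$ such that
$\cD(x)\subseteq\cD(y)$. Then $\cD(x)$ is a core for $y$.
\end{lemma}

\begin{proof}
The inclusion shows that $y\in\oM$. Thus $y=(y+x)-x$ in $\oM$, and the right side is by
definition the closure of $y|_{\cD(x)}$.
\end{proof}

The second lemma gives a meaning to the right side of \eqref{F-1.1}.

\begin{lemma}\label{L-3.2}
Let $h\in\oM_+$ and $e:=s(h)$. The map $T\mapsto h^{1/2}Th^{1/2}$ is an order isomorphism from
$(e\cM e)_+$ onto $\{a\in\oM_+;\,a\le\lambda h\ \mbox{for some}\ \lambda>0\}$.
\end{lemma}

\begin{proof}
For bounded $h$ this is Douglas' factorization \cite{D}. Indeed, if $a\le\lambda h$, then
$h^{1/2}\xi\mapsto a^{1/2}\xi$ extends to an operator $z\in\cM e$, and $T=z^*z$ is mapped to $a$.
The map is injective and reflects order because $h^{1/2}\cH$ is dense in $e\cH$.
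In general put $r:=(1+h)^{-1/2}$. The order automorphism $a\mapsto rar$ of $\oM_+$ sends $h$ to
a bounded operator $h_0$ with support $e$, and sends $h^{1/2}Th^{1/2}$ to $h_0^{1/2}Th_0^{1/2}$.
So the bounded case applies.
\end{proof}

As in \cite{HK}, the inverse of this map is written $a\mapsto T_{a/h}$.

\subsection{Equivalence of the two definitions}\label{S-3.2}

The argument works with any $x\in\oM$ in place of $h^{1/2}$.

\begin{proposition}\label{P-3.3}
Let $x\in\oM$, let $e$ be the projection onto the closure of the range of $x$, and let
$A,B\in(e\cM e)_+$. Then for every connection $\sigma$,
\begin{equation}\label{F-3.2}
q_{x^*Ax}\,\sigma\,q_{x^*Bx}=q_{x^*(A\sigma B)x}.
\end{equation}
\end{proposition}

\begin{proof}
Write $\cD:=\cD(x)$ and $Q_C:=q_{x^*Cx}$ for $C\in\cM_+$. Take $\zeta=x\xi$ in \eqref{F-2.1},
where $\xi\in\cD$. The expression in braces is continuous in $\zeta_1$ and is unchanged when
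$\zeta_1$ is replaced by $e\zeta_1$. We may therefore restrict $\zeta_1$ to $x\cD$, which is
dense in $e\cH$. By \eqref{F-3.1} this says that
\begin{equation}\label{F-3.3}
Q_{A:B}(\xi)=\inf\{Q_A(\xi_1)+Q_B(\xi_2);\ \xi_1,\xi_2\in\cD,\ \xi_1+\xi_2=\xi\},
\qquad\xi\in\cD.
\end{equation}
Since $\cD$ is a core for every $Q_C$, it follows from \eqref{F-2.4}, \eqref{F-3.3} and
Lemma \ref{L-2.1} that
$$
(Q_A:Q_B)^{-1}(\eta)=\sup_{\xi\in\cD}\{2\Re(\xi,\eta)-Q_{A:B}(\xi)\}=Q_{A:B}^{-1}(\eta),
\qquad\eta\in\cH.
$$
Hence $Q_A:Q_B=Q_{A:B}$.

Apply this to the pairs $(tA,B)$ and compare \eqref{F-2.3} with \eqref{F-2.2}. We obtain
$$
(Q_A\sigma Q_B)(\xi)=((A\sigma B)x\xi,x\xi)=Q_{A\sigma B}(\xi),\qquad\xi\in\cD.
$$
In particular $Q_A\sigma Q_B=q_k$ for a positive self-adjoint operator $k$ on $\cH$ with
$\cD\subseteq\cD(k^{1/2})$. The forms $Q_A,Q_B$ are invariant under the unitaries of $\cM'$,
and this invariance passes to positive multiples, inverses, sums and integrals. So $k$ is
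affiliated with $\cM$, and $\cD$ is a core for $k^{1/2}$ by Lemma \ref{L-3.1}. The two sides of
\eqref{F-3.2} thus agree on a common core, and they are equal.
\end{proof}

We now have the main theorem, \cite[Theorem 3.23]{HK}. Its last sentence contains
\cite[Proposition 3.14, Lemma 3.18]{HK}, which justify the two definitions.

\begin{theorem}[Hiai--Kosaki]\label{T-3.4}
Let $\sigma$ be a connection, and let $a,b,h\in\oM_+$ satisfy $a+b\le\lambda h$ for some
$\lambda>0$. Put
$$
a\sigma b:=h^{1/2}(T_{a/h}\,\sigma\,T_{b/h})h^{1/2}.
$$
Then $(q_a\sigma q_b)(\xi)=q_{a\sigma b}(\xi)$ for every $\xi\in\cH$. In particular,
$q_a\sigma q_b$ is the form of a unique element of $\oM_+$, and $a\sigma b$ does not depend
on $h$.
\end{theorem}

\begin{proof}
Take $x=h^{1/2}$, $A=T_{a/h}$ and $B=T_{b/h}$ in Proposition \ref{P-3.3}.
\end{proof}

\subsection{Properties}\label{S-3.3}

The next corollary comprises \cite[Theorems 3.25, 3.28 and 3.31]{HK}.

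\begin{corollary}\label{C-3.5}
Let $\sigma$ be a connection, and let $\tilde\sigma$ be its transpose, given on $B(\cH)_+$ by
$A\tilde\sigma B=B\sigma A$.
\begin{itemize}
\item[\rm(1)] On $\oM_+\times\oM_+$ the operation $\sigma$ is monotone and superadditive, and
$a\tilde\sigma b=b\sigma a$.
\item[\rm(2)] For $a,b\in\oM_+$ and $c\in\oM$ we have $c^*(a\sigma b)c\le(c^*ac)\sigma(c^*bc)$.
Equality holds if $s(a+b)\le s(cc^*)$.
\item[\rm(3)] If $a_n\searrow a$ and $b_n\searrow b$ in $\oM_+$ in the strong resolvent sense,
then $a_n\sigma b_n\searrow a\sigma b$ in the same sense.
\end{itemize}
\end{corollary}

\begin{proof}
(1) Use one majorant $h$ for all the operators involved. Lemma \ref{L-3.2} then reduces each
assertion to the bounded case, where superadditivity follows from \eqref{F-2.1} and
\eqref{F-2.2}.

(2) Let $h:=a+b$, $A:=T_{a/h}$, $B:=T_{b/h}$ and $x:=h^{1/2}c$, and let $e$ be the range
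projection of $x$. Then $c^*ac=x^*(eAe)x$ and $c^*bc=x^*(eBe)x$, so Proposition \ref{P-3.3}
gives
$$
(c^*ac)\sigma(c^*bc)=x^*((eAe)\sigma(eBe))x\ge x^*e(A\sigma B)ex=c^*(a\sigma b)c.
$$
From $(1-e)h^{1/2}c=0$ we get $(1-e)h^{1/2}s(cc^*)=0$. If $s(h)\le s(cc^*)$, this means that
$s(h)\le e$. Then $eAe=A$ and $eBe=B$, and equality holds.

(3) If $w\le z$ in $\oM_+$ and $w$ is invertible in $\oM$, then $w^{-1/2}zw^{-1/2}\ge1$, so $z$
is invertible and $z^{-1}\le w^{-1}$. Hence, for $d_1\in\oM_+$, the map $d\mapsto(1+d)^{-1}$ is
an order anti-isomorphism from the interval $[0,d_1]$ of $\oM$ onto the interval
$[(1+d_1)^{-1},1]$ of $\cM$. A decreasing sequence $d_n$ therefore tends to $d$ in the strong
resolvent sense exactly when $d$ is its infimum in $\oM_+$. If $d_1\le\lambda h$, then by
Lemma \ref{L-3.2} this is equivalent to $T_{d_n/h}\searrow T_{d/h}$ strongly. With $h:=a_1+b_1$
the assertion is now the continuity axiom for $\sigma$.
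\end{proof}

Now let $\cM$ be an arbitrary von Neumann algebra. Let $\cR$ be its crossed product by a modular
automorphism group, with the canonical trace and the dual action $\theta$, whose fixed point
algebra is $\cM$. For $0<p\le\infty$, Haagerup's space $L^p(\cM)$ consists of the
$a\in\overline\cR$ such that $\theta_t(a)=\exp(-t/p)\,a$ for all $t\in\bR$; see
\cite[Chap.~II]{Te1}. If $a,h\in L^p(\cM)_+$ and $a\le\lambda h$, then $\theta_t(T_{a/h})$ has
the defining properties of $T_{a/h}$, so $T_{a/h}\in\cM$. Taking $h=a+b$, we conclude as in
\cite[Lemma 4.1]{HK} that $L^p(\cM)_+$ is closed under $\sigma$. Theorem \ref{T-3.4} and
Corollary \ref{C-3.5}, applied to $\cR$, thus cover these spaces.

\section{Parallel sums of weights}\label{S-4}

In \cite[\S5]{HK} the parallel sum of two spatial derivatives is shown to be a spatial
derivative by passing to a crossed product and computing spectral projections there.
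Here too it is shorter to work with the inverse forms.

Let $\cM$ be any von Neumann algebra on $\cH$. Fix a faithful semi-finite normal weight $\chi$
on $\cM'$, with GNS map $\Lambda_\chi$ and modular group $\sigma^\chi$. Let $\cD_\chi$ be the
$\cM$-invariant space of vectors $\xi$ for which $\Lambda_\chi(y)\mapsto y\xi$ extends to a
bounded operator $R(\xi)$, and put $\Theta(\xi,\eta):=R(\xi)R(\eta)^*\in\cM$. For a semi-finite
normal weight $\phi$ on $\cM$, let $q_\phi$ be the form of the spatial derivative
$d\phi/d\chi$. A positive self-adjoint operator $T$ is \emph{$\gamma$-homogeneous} if
$s(T)\in\cM$ and $T^{it}y=\sigma^\chi_{\gamma t}(y)T^{it}$ for $y\in\cM'$ and $t\in\bR$, where
$T^{it}$ is taken on the support of $T$. For entire analytic $y\in\cM'$ we write
$y_z:=\sigma_z^\chi(y)$. We use the following facts from spatial theory.
\begin{itemize}
\item[(a)] We have $q_\phi(\xi)=\phi(\Theta(\xi,\xi))$ for $\xi\in\cD_\chi$, and
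$\cD_\chi\cap\cD(q_\phi)$ is a core for $q_\phi$ \cite[Chap.~III, Proposition 22]{Te1}.
\item[(b)] There are $\xi_\iota\in\cD_\chi$ with $\sum_\iota\Theta(\xi_\iota,\xi_\iota)=1$
\cite[Proposition 3]{C}. Hence $\phi(x^*x)=\sum_\iota q_\phi(x^*\xi_\iota)$ for $x\in\cM$.
\item[(c)] The operators $d\phi/d\chi$ are exactly the $(-1)$-homogeneous positive self-adjoint
operators \cite[Theorem 13]{C}.
\item[(d)] For $\gamma\in\{-1,-1/2\}$, a positive self-adjoint operator $T$ is
$\gamma$-homogeneous if and only if $yT\subseteq Ty_{i\gamma}$ for all analytic $y$
(\cite[Chap.~III, Corollary 34]{Te1}, \cite[p.~338]{Te2}).
\end{itemize}

The following theorem combines \cite[Proposition 5.3 and Theorem 5.7]{HK}.

\begin{theorem}\label{T-4.1}
For semi-finite normal weights $\phi,\psi$ on $\cM$ there is a semi-finite normal weight
$\omega$ with $q_\omega=q_\phi:q_\psi$. It is the largest semi-finite normal weight $\rho$ such
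that
\begin{equation}\label{F-4.1}
\rho((x_1+x_2)^*(x_1+x_2))\le\phi(x_1^*x_1)+\psi(x_2^*x_2),\qquad x_1,x_2\in\cM.
\end{equation}
In particular, $\omega$ depends neither on $\cH$ nor on $\chi$.
\end{theorem}

\begin{proof}
We use the same symbol for a form and its polarization. Let $T:=d\phi/d\chi$. The domain of
$q_\phi^{-1}$ is the range of $T^{1/2}$, and
$q_\phi^{-1}(T^{1/2}\zeta,T^{1/2}\zeta')=(\zeta,\zeta')$ for
$\zeta,\zeta'\in\cD(T^{1/2})\cap s(T)\cH$. Since $T^{1/2}$ is $(-1/2)$-homogeneous, (d) gives
$$
yT^{1/2}\zeta=T^{1/2}y_{-i/2}\zeta,\qquad
(y_{-i})^*T^{1/2}\zeta'=T^{1/2}(y_{-i/2})^*\zeta'
$$
for analytic $y$. Thus $Q=q_\phi^{-1}$ has the following property: $\cD(Q)$ is invariant under
all analytic $y$, and
\begin{equation}\label{F-4.2}
Q(y\eta,\eta')=Q(\eta,(y_{-i})^*\eta'),\qquad\eta,\eta'\in\cD(Q).
\end{equation}
The same holds for $q_\psi^{-1}$, and hence for the sum. From now on let
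$Q:=q_\phi^{-1}+q_\psi^{-1}$.

As $Q^{-1}\le q_\phi$ has dense domain, $Q^{-1}=q_K$ for a positive self-adjoint operator $K$
on $\cH$. By the above description of inverse forms, applied to $K$, a pair $(\xi,\eta)$ lies
in the graph of $K$ if and only if $\eta\in\cD(Q)$ and $Q(\eta,\eta')=(\xi,\eta')$ for all
$\eta'\in\cD(Q)$. For such a pair \eqref{F-4.2} yields $Q(y\eta,\eta')=(y_{-i}\xi,\eta')$.
Hence $yK\subseteq Ky_{-i}$, and $K=d\omega/d\chi$ for some $\omega$ by (d) and (c).

Lemma \ref{L-2.1} gives, for all $\xi_1,\xi_2\in\cH$,
$$
q_\omega(\xi_1+\xi_2)
=\sup_{\eta\in\cD(Q)}\{2\Re(\eta,\xi_1+\xi_2)-q_\phi^{-1}(\eta)-q_\psi^{-1}(\eta)\}
\le q_\phi(\xi_1)+q_\psi(\xi_2).
$$
By (b), $\omega$ therefore satisfies \eqref{F-4.1}. Conversely, suppose that $\rho$ satisfies
\eqref{F-4.1}, and let $\xi_1,\xi_2\in\cD_\chi$. The matrix $[\Theta(\xi_j,\xi_l)]$ is positive
in $M_2(\cM)$, so $\Theta(\xi_j,\xi_l)=\sum_{k=1}^2x_{kj}^*x_{kl}$ with $x_{kj}\in\cM$.
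Adding \eqref{F-4.1} for the two pairs $(x_{k1},x_{k2})$, we obtain
$q_\rho(\xi_1+\xi_2)\le q_\phi(\xi_1)+q_\psi(\xi_2)$. Now \eqref{F-2.4}, with the cores in (a),
gives $q_\omega^{-1}\le q_\rho^{-1}$. Thus $q_\rho\le q_\omega$, and $\rho\le\omega$ by (b).
\end{proof}

\section{Lebesgue decomposition in $L^p$-spaces}\label{S-5}

Ando's Lebesgue decomposition \cite{An} was extended to non-commutative $L^p$-spaces in
\cite[\S6]{HK}, by an analysis of graphs and relative modular operators. The argument below is
the one that Aibara and Ueda \cite[\S3]{AU} gave for bounded operators. We only point out
that \S\ref{S-3} lets it run in $L^p(\cM)$.

Let $1\le p<\infty$ and $a,b\in L^p(\cM)_+$. An element $c\in L^p(\cM)_+$ is
\emph{$b$-absolutely continuous} if it is the weak limit of an increasing sequence
$c_n\in L^p(\cM)_+$ with $c_n\le\ell_nb$ for some scalars $\ell_n$. It is \emph{$b$-singular}
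if $0$ is the only element of $L^p(\cM)_+$ below both $b$ and $c$.

Put $h:=a+b$, $e:=s(h)$, $A:=T_{a/h}$ and $B:=T_{b/h}$, so that $A,B\in\cM$ and $A+B=e$.
The polar decompositions of $A^{1/2}h^{1/2}$ and $B^{1/2}h^{1/2}$ provide $u,v\in\cM e$ with
$a^{1/2}=uh^{1/2}$ and $b^{1/2}=vh^{1/2}$. Then $u^*u=A$ and $v^*v=B$ by Lemma \ref{L-3.2}.
Let $\tilde p$ be the projection onto $(u\ker v)^\perp$.

\begin{theorem}\label{T-5.1}
The element $a_0:=a^{1/2}\tilde p\,a^{1/2}$ is the largest $b$-absolutely continuous element
below $a$, and $a-a_0$ is $b$-singular. Moreover, $a:(nb)$ increases weakly to $a_0$.
\end{theorem}

\begin{proof}
Let $P:=e-s(B)$. Since $AP=P$, the operator $uP$ is a partial isometry, and its range is
$u\ker v$. So $1-\tilde p=uPu^*$, and
$$
a-a_0=h^{1/2}APAh^{1/2}=h^{1/2}Ph^{1/2},\qquad a_0=h^{1/2}As(B)h^{1/2}.
$$
Functional calculus for $B=e-A$ shows that $A:(nB)\nearrow As(B)$. For $d$ in the dual space
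$L^{p'}(\cM)$, the functional $C\mapsto\tr(h^{1/2}Ch^{1/2}d)$ is normal on $\cM$. Hence
$a:(nb)\le nb$ increases weakly to $a_0$, which is thus $b$-absolutely continuous.

If $0\le c\le a$ and $c\le\ell b$, then $C:=T_{c/h}$ satisfies $C\le A$ and $C\le\ell B$.
So $C=s(B)Cs(B)\le As(B)$, that is, $c\le a_0$. This inequality passes to weak limits, which
proves maximality. Finally, if $0\le c\le a-a_0$ and $c\le b$, then $C\le P$ and $C\le B$,
so $C=0$.
\end{proof}

Under the identification of Haagerup's and Hilsum's $L^p$-spaces, $v$ and $u$ are the two
contractions of \cite[Definition 6.5]{HK}, and $\tilde p$ is the projection of
\cite[Remark 6.9]{HK}. The case $s(b)=1$ of Theorem \ref{T-5.1} therefore gives
\cite[Theorems 6.13 and 6.15]{HK}.

\end{document}
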